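\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the length of relations between character values of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lmb}{\lambda}
\newcommand{\kap}{\kappa}
\newcommand{\emp}{\varnothing}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{eg}{Example}

\begin{document}
\maketitle

We expand the character values $\chi_\lmb(\mu\cup m^k)$ of $S_n$, for $\mu$ with no part divisible by $m$, into few character values of $S_{n-mk}$.
The expansions include Watanabe's relation and Murnaghan's formula as special cases.
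For $m=2$ they lower the number of terms from $O(n^{k/2})$ to $O(n^{\lfloor\sqrt k\rfloor/2})$, and we prove that this exponent is optimal for every $k$.
For a single cycle of any length $m\ge2$ we also find the optimal constant.

\section{Introduction}
Let $m\geq2$, and let $\mu$ run over the partitions with no part divisible by $m$.
The irreducible characters of a symmetric group are in general linearly dependent on these classes.
Hence the Murnaghan--Nakayama formula is only one of many ways to write $\chi_\lmb(\mu\cup(m))$ in terms of values $\chi_\kap(\mu)$.
Watanabe \cite[Theorem 2.2]{W} found another.
He remarked that for $m=2$ it has at most $\sqrt{n/2}$ terms, where $n=|\lmb|$.
This explains why, for $n\le7$, the nonzero character values of $S_n$ at a transposition are, up to sign, degrees of $S_{n-2}$.
Some coincidences with one term, between hooks and two-row partitions, were later proved by Bessenrodt \cite{B}, refining identities of Regev and Zeilberger.

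We ask how short such an expansion can be.
When $k$ transpositions are removed, Murnaghan's formula can have of the order of $n^{k/2}$ terms, and iterating Watanabe's recursion \cite[Theorem 2.3]{W} gives the same bound.
Our first result attaches an expansion of $\chi_\lmb(\mu\cup m^k)$ to each monic polynomial of degree $k+1$ with integer roots.
The polynomial $x^{k+1}$ gives Murnaghan's formula, and $x(x-1)$ gives Watanabe's relation.
For $m=2$ a good choice of roots gives $O(n^{\lfloor\sqrt k\rfloor/2})$ terms.
Our second result is that no expansion, with any complex coefficients, has a smaller order for all $\lmb$.
For each fixed $m\ge3$ the optimal exponent is still of the order of $\sqrt k$.
An upper bound of that order also holds when the removed cycles are arbitrary multiples of $m$, a case which covers every conjugacy class.

For a single cycle we obtain finer results.
If $m=2$, Watanabe's bound $\lfloor\sqrt{n/2}\rfloor$ is the best possible for signed sums of characters, for every $n$, and it is asymptotically the best possible for arbitrary coefficients.
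If $m\geq3$, Murnaghan's formula is optimal in the worst case up to an absolute additive constant.
If $m\ge4$, we find exactly the first $n$ at which a given number of terms is needed.
We do not determine the exact exponent for several cycles when $m\geq3$, or for general cycle types, or the shortest expansion of each individual $\lmb$.

The lower bounds use two known devices.
One is the description of relations among characters on these classes by $m$-quotients; see Ariki, Nakajima and Yamada \cite{ANY}.
The other is the action of root vectors of $\widehat{\mathfrak{sl}}_m$ on maya diagrams \cite{KR}.
Fayers and McDowell \cite{FM} used operators of this kind to compare characters on $2$-regular classes.
For $m=2$ our problem concerns products of two Schur functions, and our examples are built from partitions complementary in a rectangle.
Such products are the subject of Kleber's conjecture, proved by Hodges and Yin \cite{HY}.
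We do not use their theorem, since we have to allow arbitrary products in a relation.

Section 2 states the results and proves the expansions and the upper bounds for several cycles.
Section 3 translates the problem into the language of quotients.
Section 4 proves the lower bound for several cycles, and section 5 treats a single cycle.

\section{Irreducible characters of symmetric groups}
\subsection{Preliminaries}
We follow \cite{Mac} for symmetric functions, and write $\Lambda$ for their ring over $\CC$.
A \textit{charged maya diagram} of charge $q$ is a decreasing sequence of integers $M=[x_1,x_2,\ldots]$ with $x_i=q-i$ for large $i$.
We regard it as a set, call its elements \textit{beads}, and call the other integers \textit{holes}.
Its \textit{shape} is the partition $\gamma=(x_i+i-q)_{i\ge1}$, and we put $s_M=s_\gamma$.
The highest bead is $\gamma_1+q-1$ and the lowest hole is $q-\ell(\gamma)$.
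Adding a bead $x$ changes the size of the shape by $x-q$.

We identify a partition $\lmb$ with its diagram of charge $0$.
Its nonnegative beads and its negative holes are equal in number, and
\begin{equation}\label{size}
|\lmb|=\sum\left|x+\tfrac12\right|,
\end{equation}
the sum being over both. So there are at most $\sqrt{|\lmb|}$ of each.

Let $\tilde F$ have the charged maya diagrams as a basis, and let $F$ be its part of charge $0$.
A sequence which is not decreasing is interpreted by antisymmetry.
Let $\tilde b_a[x_1,\ldots]=[a,x_1,\ldots]$, and let $\tilde b_a^*$ be the adjoint, which removes the bead $a$.
For $r\ne0$ let $A_r[x_1,x_2,\ldots]=\sum_i[\ldots,x_i-r,\ldots]$. Then
\begin{equation}\label{comm}
[A_r,\tilde b_a]=\tilde b_{a-r},\qquad [A_r,\tilde b^*_a]=-\tilde b^*_{a+r}.
\end{equation}
In each charge, $M\mapsto s_M$ turns $A_r$ and $A_{-r}$ ($r>0$) into $p_r^\perp$ and $p_r$.
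Put $A_\rho=A_{\rho_1}A_{\rho_2}\cdots$, and extend $\chi_\kap$ linearly to $\kap\in F$.
Murnaghan's formula reads $\chi_\lmb(\mu\cup\rho)=\chi_{A_\rho\lmb}(\mu)$.

Fix $m\ge2$. We call $\mu$ \textit{class regular} if none of its parts is divisible by $m$, and we write $m\nu=(m\nu_1,m\nu_2,\ldots)$.

\begin{defn}
Let $|\lmb|=n\ge m|\nu|$. A $\nu$-expansion of $\lmb$ is an identity
\[
\chi_\lmb(\mu\cup m\nu)=\sum_\kap c_\kap\chi_\kap(\mu)\qquad(c_\kap\in\CC)
\]
valid for all class regular $\mu$ of size $n-m|\nu|$.
Let $L_\nu(\lmb)$ be the least number of nonzero terms in such an identity, and let $L_\nu(n)=\max_{|\lmb|=n}L_\nu(\lmb)$.
\end{defn}

Let $I=\sum_{r\geq1}A_{-rm}F$, the span of the $p_\rho$ with $\rho$ not class regular.
A $\nu$-expansion is the same as a congruence $A_{m\nu}\lmb\equiv\sum c_\kap\kap$ modulo $I$.
We call two operators congruent if their difference maps $F$ into $I$.
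This relation is preserved by multiplication on the right.

Watanabe's operators $\phi_k$ ($k\in\ZZ$) on $F$ are given by
\[
\phi_k[x_1,x_2,\ldots]=\sum[a_{m-1}-m,\ldots,a_0-m,\,x_1-m,\,x_2-m,\ldots],
\]
summed over $a_i\equiv i\pmod m$ with $\sum a_i=\binom m2-km$.
Put $P(u)=\sum_{r\ge1}A_{rm}u^r/r$ and $Q(u)=\sum_{r\ge1}A_{-rm}u^{-r}/r$.

\begin{thm}[{\cite[Theorem 3.1]{W}}]
We have $\sum_k\phi_ku^k=e^{Q(u)}e^{-P(u)}$.
\end{thm}

The main theorem of \cite{W} is the congruence $A_m\equiv-\phi_1$.
Let $\omega$ be conjugation of partitions, and put $\phi^+_k=\phi_k$ and $\phi^-_k=(-1)^{km}\omega\phi_k\omega$.
Since $\omega A_r\omega=(-1)^{r-1}A_r$, we get
\begin{equation}\label{vertex}
\phi^{\pm}(u):=\sum_k\phi^\pm_ku^k=e^{\pm Q(u)}e^{\mp P(u)}.
\end{equation}

\subsection{A motivating example}
Let $m=2$. Murnaghan's formula gives
\[
\chi_{42^2}(\mu\cup2^2)=2\chi_4(\mu)+2\chi_{2^2}(\mu)-2\chi_{21^2}(\mu).
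\]
The right-hand side vanishes for both class regular partitions, $\mu=1^4$ and $\mu=31$.
To see why, take the coefficient of $u^2$ in (\ref{vertex}). It gives
\[
A_2^2\equiv2\phi_2+A_4,
\]
and both $\phi_2$ and $A_4$ annihilate $42^2=[3,0,-1,-4,-5,\ldots]$.
For general $\lmb$, the left-hand side makes two choices of a bead, while each operator on the right makes only one.
So the number of terms drops from $O(n)$ to $O(\sqrt n)$.
We shall see that $k$ transpositions require exactly $\lfloor\sqrt k\rfloor$ choices.

\subsection{Main results}
For $k\ge0$ and $j\ge1$, let $\mathcal B_{k,j}$ be the finite set of $b\in\ZZ^j$ with sum $k$ whose partial sums $b_1+\cdots+b_s$ all lie in $[0,k]$.
Let $w(b)$ be the coefficient of $u^b$ in
\[
h_k(u_1,\ldots,u_j)\prod_{s<t}(1-u_t/u_s)^{-m},
\]
where each factor is expanded in nonnegative powers of $u_t/u_s$. Define
\[
\phi_{k,\pm j}=\sum_{b\in\mathcal B_{k,j}}w(b)\,\phi^\pm_{b_1}\cdots\phi^\pm_{b_j},\qquad\phi_{k,0}=\delta_{k,0}.
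\]
In particular $\phi_{k,\pm1}=\phi_k^\pm$. As usual, $z_\rho$ is the centralizer order of the cycle type $\rho$.

\begin{thm}\label{identity}
Let $\Pi(x)$ be a monic polynomial of degree $k+1$ with integer roots, and write $1/\Pi(x)=\sum_{j\in\ZZ,\,t\ge0}\gamma_{j,t}(x-j)^{-t-1}$. Put
\[
\Phi=(-1)^kk!\sum_{j\in\ZZ}\ \sum_{0\le|\rho|\le k}(-1)^{\ell(\rho)}\frac{\gamma_{j,\ell(\rho)}}{z_\rho}\,\phi_{k-|\rho|,j}\,A_{m\rho}.
\]
Then $\chi_\lmb(\mu\cup m^k)=\chi_{\Phi\lmb}(\mu)$ for every $\lmb$ and every class regular $\mu$ of size $|\lmb|-mk$.
\end{thm}

\begin{eg}
For $\Pi=x^{k+1}$ we get $\Phi=A_m^k$, and for $\Pi=x(x-1)$ we get $\Phi=-\phi_1$.
The choice $\Pi=x^2(x-1)$ gives $2\phi_2+A_{2m}$, as in \S2.2.
The choice $\Pi=x^2(x^2-1)$ gives
\[
A_m^3\equiv3\phi_3^--3\phi_3^+-2A_{3m}.
\]
\end{eg}

\begin{thm}\label{exponent}
Fix $m\ge2$ and $k\ge1$, and put $\tau=\max(1,2m-4)$. There are constants $c,C>0$ such that for all large $n$
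\[
c\,n^{\lfloor\sqrt k\rfloor/2}\le L_{1^k}(n)\le C\,n^{\lfloor\sqrt{\tau k}\rfloor/2}.
\]
In particular, for $m=2$ the order of $L_{1^k}(n)$ is exactly $n^{\lfloor\sqrt k\rfloor/2}$.
Moreover $L_\nu(n)\le C\,n^{\tau\lfloor\sqrt{2k}\rfloor/2}$ for every partition $\nu$ of $k$.
\end{thm}

For a single cycle we write $L=L_{(1)}$.
Put $w_c=\sum_{t=1}^c\lceil t/m\rceil$, and let $H(n)$ be the largest $c$ with $mw_c\le n$.
This is the largest number of terms in Murnaghan's formula, that is, the largest number of $m$-hooks in a partition of $n$ (cf.\ \cite{FYY}).
It equals $\sqrt{2n}+O(m)$.

\begin{thm}\label{single}
Let $n\ge m$.
\begin{enumerate}
\item[(i)] Let $m=2$. For $|\lmb|=n$, the vector $\phi_1\lmb$ is a signed sum of at most $\lfloor\sqrt{n/2}\rfloor$ partitions.
For some $\lmb$ of size $n$, every $(1)$-expansion has $\sum|c_\kap|\ge\lfloor\sqrt{n/2}\rfloor$.
\item[(ii)] If $m=2$, then $L(n)=\sqrt{n/2}+O(n^{1/4})$.
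\item[(iii)] If $m\ge3$, then $H(n)-60\le L(n)\le H(n)$.
\item[(iv)] If $m\ge4$ and $c\ge1$, the least $n$ with $L(n)\ge c$ is $mw_c$.
\end{enumerate}
\end{thm}

We begin by expressing the annihilating halves of (\ref{vertex}) through the operators $\phi^\pm_b$ with bounded $b$.
We write $[u^a]$ for the coefficient of $u^a$.

\begin{lem}\label{normal}
Let $\epsilon_1,\ldots,\epsilon_j$ be signs, and let $a\in\ZZ_{\ge0}^j$ have sum $k$. Then
\[
[u^a]\,e^{-\sum_s\epsilon_sP(u_s)}\equiv\sum_{b\in\mathcal B_{k,j}}
\Bigl([u^b]\,u^a\prod_{s<t}(1-u_t/u_s)^{-m\epsilon_s\epsilon_t}\Bigr)\phi^{\epsilon_1}_{b_1}\cdots\phi^{\epsilon_j}_{b_j}.
\]
\end{lem}
\begin{proof}
We have $[P(u),Q(v)]=-m\log(1-u/v)$.
In a product of the series (\ref{vertex}), move all factors $e^{\pm Q}$ to the left, where they act trivially modulo $I$. This gives
\[
\phi^{\epsilon_1}(u_1)\cdots\phi^{\epsilon_j}(u_j)\equiv\prod_{s<t}(1-u_s/u_t)^{m\epsilon_s\epsilon_t}\;e^{-\sum_s\epsilon_sP(u_s)}.
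\]
So, modulo $I$, both sides are power series in $u_1/u_2,\ldots,u_{j-1}/u_j,u_j$.
In other words, only monomials $u^b$ with nonnegative partial sums occur.
Divide by the scalar product, which is an invertible power series, and take the coefficient of $u^a$.
A monomial $u^b$ contributes only if $a-b$ has sum $0$ and nonnegative partial sums.
Hence $b\in\mathcal B_{k,j}$, and its coefficient is the one stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Summing Lemma \ref{normal} over $a$, with all signs equal, gives $\phi_{r,j}\equiv[u^r]e^{-jP(u)}$ for all $r\ge0$ and $j\in\ZZ$.
Consider $G(x)=[u^k]e^{-xP(u)}$.
It is a polynomial of degree $k$ in $x$, with leading coefficient $(-A_m)^k/k!$.
That coefficient is the sum of the residues of $G/\Pi$, so
\[
\frac{(-A_m)^k}{k!}=\sum_{j,t}\gamma_{j,t}\frac{G^{(t)}(j)}{t!}=\sum_{j,t}\gamma_{j,t}\,[u^k]\,e^{-jP(u)}\frac{(-P(u))^t}{t!}.
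\]
Since $P(u)^t/t!=\sum_{\ell(\rho)=t}A_{m\rho}u^{|\rho|}/z_\rho$, we obtain $A_m^k\equiv\Phi$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{exponent}]
Let $|\kap|\le n$ and $r>0$.
A term of $A_r\kap$ moves a nonnegative bead or fills a negative hole, so there are at most $2\sqrt n$ terms.

Now let $|b|\le k$. A term of $\phi_b\kap$ is a choice of $m$ holes with a given bounded sum.
The lowest hole $a$ satisfies $a\le m+k$, the others lie in an interval of length $O(|a|+1)$, and the last is determined by the rest.
So the number of terms is $O(\sum_a(|a|+1)^{m-2})$, summed over the holes $a\le m+k$.
By (\ref{size}) this is $O(n^{\tau/2})$. The same bound holds for $\phi^-_b$.
Therefore $\phi_{k-|\rho|,j}A_{m\rho}\lmb$ has $O(n^{(\tau|j|+\ell(\rho))/2})$ terms.

Put $d=\lfloor\sqrt{\tau k}\rfloor+1$ and $f(x)=\max(d-\tau|x|,0)$.
As $f$ is convex on each half-line, $\sum_{j\in\ZZ}f(j)\ge\int f=d^2/\tau>k$.
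So we may take for $\Pi$ a divisor of $\prod_j(x-j)^{f(j)}$.
Then $\gamma_{j,t}\neq0$ implies $\tau|j|+t\le d-1$, which proves the bound for $L_{1^k}$.

For general $\nu$ put $J=\lfloor\sqrt{2k}\rfloor$.
We claim that the products $h_{a_1}\cdots h_{a_i}e_{a_{i+1}}\cdots e_{a_J}$, with $0\le i\le J$ and $a_s\ge0$, span $\Lambda$ in degree $k$.
A function orthogonal to all of them is annihilated by each specialization $p_r\mapsto\sum_{s\le i}x_s^r-\sum_{i<s\le J}x_s^r$.
The kernel of this specialization is spanned by the $s_\rho$ with $\rho_{i+1}>J-i$ \cite{BR}.
So every $s_\rho$ occurring in the function has $|\rho|\ge\binom{J+2}2>k$, and the claim follows.

Write $p_\nu$ in terms of these products and substitute $A_{rm}$ for $p_r$.
Then $h_a$ becomes $[u^a]e^{P(u)}$, and $(-1)^ae_a$ becomes $[u^a]e^{-P(u)}$.
By Lemma \ref{normal}, $A_{m\nu}$ is congruent to a fixed linear combination of products of $J$ operators $\phi_b^\pm$ with $|b|\le k$.
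\end{proof}

\section{Relation with quotients of partitions}
A \textit{configuration} is a tuple $\bM=(M_0,\ldots,M_{m-1})$ of charged maya diagrams, called its \textit{runners}.
Its \textit{weight} is the total size of their shapes.
Configurations form a basis of $\tilde F^{\otimes m}$.
Let $\bA_r$ be the sum of the operators $A_r$ on the $m$ factors, and let $\cI=\sum_{r\ge1}\bA_{-r}\tilde F^{\otimes m}$.

A partition $\lmb$ gives the configuration with $M_i=\{x:mx+i\in\lmb\}$.
Its shapes form the $m$-quotient of $\lmb$, and its charges encode the $m$-core \cite[\S2.7]{JK}.
Attach to it the sign which arises from sorting the terms of $\lmb$ by their residues.
This embeds $F$ as the part of total charge $0$.
Since $A_{rm}$ changes no residue, it corresponds to $\bA_r$.
So a $\nu$-expansion is a congruence
\begin{equation}\label{cong}
\bA_\nu\bM\equiv\sum c_\bY\bY\pmod{\cI}.
\end{equation}
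We always discard the terms $\bY$ whose charges or weight differ from those of the left-hand side.
Translating a runner commutes with all $\bA_r$, so the problem depends only on the shapes of $\bM$.
Any $m$ shapes of total size $\lfloor n/m\rfloor$ form the quotient of a partition of $n$, with a core of size less than $m$.
It is therefore enough to prove lower bounds for configurations of weight $\lfloor n/m\rfloor$, with any charges.

For fixed charges we identify $\bM$ with $\prod_is_{M_i}(X_i)$.
Then $\cI$ is the ideal generated by the sums $\sum_ip_r(X_i)$.
Substitutions are plethystic: $X=x-y$ means $p_r(X)=x^r-y^r$.
Any substitution with $\sum X_i=0$ annihilates $\cI$.

For $i\ne i'$ and $l\in\ZZ$, the \textit{transfer} of type $(i,i',l)$ is $T=\sum_x\tilde b_{x-l}^{(i')}\,\tilde b_x^{*(i)}$, where the superscripts name the runners.
A \textit{$T$-move} takes a bead $x$ of runner $i$ to a hole $x-l$ of runner $i'$.
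By (\ref{comm}), $T$ commutes with every $\bA_r$, and so it preserves $\cI$.
Its summands commute and have square zero.
Hence $T^{(a)}=T^a/a!$ sends a configuration to the signed sum of the results of making $a$ of its available $T$-moves.

Call a configuration \textit{$K$-bounded} if $\ZZ_{<-K}\subseteq M_i\subseteq\ZZ_{<K}$ for all $i$.
The next lemma lets us pass from special weights to all larger ones.

\begin{lem}\label{pad}
Let $\bM$ be $K$-bounded of weight $w$, and suppose that every congruence (\ref{cong}) has at least $r$ terms which are $K$-bounded.
Then for each $w'\ge w+4K$ there is a configuration of weight $w'$ all of whose $\nu$-expansions have at least $r$ terms.
\end{lem}
\begin{proof}
Let $l>2K$, and let $T$ have type $(0,1,l)$.
Form $\bM^+$ by adding the bead $l-K-1$ to $M_0$ and removing the bead $-K-1$ from $M_1$.
A $K$-bounded configuration admits no $T$-move.
So if $T\bY$ contains a $K$-bounded configuration, then $\bY$ admits only one $T$-move.
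In particular $T\bM^+=\pm\bM$.
Applying $T$ to an expansion of $\bM^+$ now shows that it has at least $r$ terms.
The weight of $\bM^+$ is $w+l-1-q_0+q_1$, where the charges $q_i$ of $\bM$ satisfy $|q_i|\le K$.
It equals $w'$ for a suitable $l>2K$.
\end{proof}

For $m=2$ we replace $M_1$ by $\{-1-x:x\notin M_1\}$, which has the conjugate shape.
We attach the sign $(-1)^{\text{size}}$, so that this is the substitution $X_1\mapsto-X_1$.
Configurations are then called \textit{pairs}, and boundedness is unchanged.
The operator $\bA_r$ becomes $\partial_r=A_r\otimes1-1\otimes A_r$.
For fixed charges, $\cI$ becomes the kernel of the product map $\pi(Y,Y')=s_Ys_{Y'}$.
In place of transfers we use
\[
D_s=\sum_{a+b=s}\tilde b_a^*\otimes\tilde b_b^*,\qquad U_s=\sum_{a+b=s}\tilde b_a\otimes\tilde b_b,
\]
which remove or add two beads with sum $s$.
They commute with all $\partial_r$ by (\ref{comm}), and their divided powers are described as above.

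\section{A lower bound for several cycles}
The lower bound in Theorem \ref{exponent} is the case $\nu=1^k$, $g=\lfloor\sqrt k\rfloor$ of the following.

\begin{prop}
Let $\nu$ and $\rho$ be partitions of $k\ge1$ with $\chi_\rho(\nu)\ne0$.
Suppose that $\rho$ has exactly $g$ parts, each at least $g$.
Then there is $c>0$ such that $L_\nu(n)\ge c\,n^{g/2}$ for all large $n$.
\end{prop}

\begin{proof}
Putting $X_2=\cdots=X_{m-1}=0$ sends a configuration to one with two runners or to zero.
So it suffices to take $m=2$ and to find, in every large weight $w$, a pair which needs at least a constant times $w^{g/2}$ terms.
We construct many linear forms which vanish on $\cI$ and are nonzero on the left-hand side of (\ref{cong}), but of which only boundedly many are nonzero on any one pair.

Let $N\ge g$, $S=2k(2N+1)$, $s=S+2g$ and $E=\{2k,4k,\ldots,2Nk\}$. Put
\[
M=\ZZ_{<0}\cup E,\qquad M'=\ZZ_{<0}\cup(S-E).
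\]
The sets $E$ and $S-E$ are disjoint and consist of multiples of $2k$.
The pair $(M,M')$ has charges $(N,N)$ and weight at most $NS$.
Its $D_S$-moves remove the beads $c$ and $S-c$, for $c\in E$.

For a subset $C=\{c_1>\cdots>c_g\}$ of $E$ and $1\le r\le g$, put
\[
x_r=c_r+g-1+r-\rho_r,\qquad x'_r=S-c_r+2g-r.
\]
These numbers are at least $2g$, and the hypothesis on $\rho$ gives
\begin{equation}\label{deficit}
x_r+x_r'=s-(\rho_r-g+1)<s.
\end{equation}
Let $\Delta$ be the Vandermonde determinant in the $2g$ variables $z_r,z'_r$.
For $v$ of charges $(N,N)$, let $\psi_C(v)$ be the coefficient of $\prod_rz_r^{x_r}(z'_r)^{x'_r}$ in $\Delta^2\,\pi(D_S^{(N-g)}v)$, evaluated in these variables.
Then $\psi_C$ vanishes on $\cI$.
For $Y$ of charge $g$, the polynomial $\Delta s_Y$ is zero unless $Y\supseteq\ZZ_{<-g}$.
In that case it is the alternant with exponents $y+g$, where $y$ runs over the $2g$ beads $y\ge-g$.

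\medskip\noindent\textit{Claim 1. We have $\psi_C(\partial_\nu(M,M'))=\pm\chi_\rho(\nu)\neq0$.}

We have
\[
D_S^{(N-g)}\partial_\nu(M,M')=\sum_{B\subseteq E,\ |B|=g}\pm\,\partial_\nu\bigl(\ZZ_{<0}\cup B,\ \ZZ_{<0}\cup(S-B)\bigr).
\]
Here $\partial_\nu$ lowers the positive beads by $k$ in total, so they stay positive and keep their order.
Each of the two alternants therefore has $g$ exponents coming from positive beads, and the $g$ small exponents $0,\ldots,g-1$.
Two small exponents have sum less than $2g$.
So in our monomial each variable receives one small exponent and one positive bead.

If that bead started at $c$, the exponent of the variable lies in $[c+g-k,\,c+2g-1]$.
These intervals are disjoint for distinct multiples $c$ of $2k$.
Hence $B=C$, the variable $z_r$ receives the bead $c_r$, and $z_r'$ receives the bead $S-c_r$.
Suppose that these beads were lowered by $i_r$ and $j_r$, and that the small exponents are $g-1-\sigma_r$ and $g-1-\sigma'_r$.
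Then $\sigma$ and $\sigma'$ are permutations of $0,\ldots,g-1$, and
\[
i_r+\sigma_r=\rho_r+g-r,\qquad j_r+\sigma'_r=r-1.
\]
The second equations force $j_r=0$ and $\sigma'_r=r-1$.
Up to sign, what remains is the coefficient of $\prod u_r^{\rho_r+g-r}$ in $p_\nu(u_1,\ldots,u_g)\prod_{r<t}(u_r-u_t)$.
This is $\chi_\rho(\nu)$ by Frobenius' formula.

\medskip\noindent\textit{Claim 2. A pair $(Y,Y')$ has $\psi_C(Y,Y')\ne0$ for at most $(2g)^{4g}$ sets $C$.
If there is such a set, the pair is $(s+1)$-bounded.}

Suppose that $\psi_C(Y,Y')\neq0$. Then $Y$ and $Y'$ contain $\ZZ_{<-g}$.
Let $\Gamma$ and $\Gamma'$ consist of their other beads, increased by $g$.
There is a bijection $\Gamma\to\Gamma'$, $a\mapsto b$, whose sums $a+b$ are the numbers $x_r,x'_r$ together with $N-g$ copies of $s$.
In particular $\Gamma,\Gamma'\subseteq[0,s]$, which gives the boundedness.

Draw an arrow from $a$ to $s-b$ whenever $a\mapsto b$.
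Apart from loops there are $2g$ arrows, of positive lengths $s-x_r$ and $s-x_r'$.
They form disjoint increasing paths in $[0,s]$.
The initial points of the paths form the set $\Gamma\setminus(s-\Gamma')$, and the final points form $(s-\Gamma')\setminus\Gamma$.
These two sets have at most $2g$ elements each, and they do not depend on $C$.
For each of the $2g$ arrows, record the two ends of its path.
There are at most $(2g)^{4g}$ possible records, so it is enough to show that the record determines $C$.

Form a graph whose vertices are the paths, and whose $r$-th edge joins the paths containing the two arrows with index $r$.
By (\ref{deficit}) these two arrows have total length greater than $s$, and this total does not depend on $C$.
A path has length at most $s$.
So every component of the graph has fewer edges than vertices, and the graph is a forest.
The record determines the forest and the length of each path.
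At a leaf the path is a single arrow, so we know its length, and hence that of the other arrow with the same index.
Delete the leaf, subtract the second length from that of the neighbouring path, and repeat.
This determines all $x_r$, and hence $C$.

\medskip
By the two claims, every $\nu$-expansion of $(M,M')$ has at least $\binom Ng(2g)^{-4g}$ terms which are $(s+1)$-bounded.
Lemma \ref{pad} gives a pair needing that many terms in every weight $w\ge NS+4(s+1)$.
The right-hand side is $O(N^2)$, so we can take $N$ of the order of $\sqrt w$.
\end{proof}

\section{The case of a single cycle}
In this section we prove Theorem \ref{single}. All expansions are $(1)$-expansions.

\subsection{Transpositions: the sum of the coefficients}
\begin{proof}[Proof of (i)]
The terms of $\phi_1\lmb$ correspond to the sets $\{x,-1-x\}$ consisting of two holes.
If there are $d$ of them, then $d$ other such sets consist of two beads, because the charge is $0$.
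By (\ref{size}), $n\ge\sum_{x=0}^{2d-1}(x+\frac12)=2d^2$. This is the bound stated in \cite{W}.

For the lower bound write $\lfloor n/2\rfloor=d^2+u$ with $0\le u\le2d$, and put
\begin{equation}\label{stair}
M=(\ZZ_{\le0}\setminus\{-u\})\cup\{1,3,\ldots,2d-1\},\qquad M'=\ZZ_{<0}\cup\{0,2,\ldots,2d-2\}.
\end{equation}
Let $D=D_{2d-1}$. On pairs of charges $(d,d)$, the operator $D^{(a)}$ lowers the weight by $a^2$.
The pair $(M,M')$ admits exactly $d$ moves, and
\[
D^{(d)}(M,M')=\pm\,e_u\otimes1,\qquad
D^{(d-1)}(M,M')=\pm\sum_{x=1,3,\ldots,2d-1}s_{(x,1^u)}\otimes h_{2d-1-x}.
\]
The signs in the sum agree, because the omitted move removes the two highest beads, which produces no sign.
Thus $(M,M')$ has weight $d^2+u$, and each term of an expansion admits at most $d$ moves.

Let $\varepsilon:\Lambda\to\CC$ be evaluation at the two variables $1,-1$.
Then $|\varepsilon(s_\gamma)|\le1$, and $\varepsilon(s_\gamma)=0$ if $\ell(\gamma)>2$.
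For $a\ge0$, the value $\varepsilon(h_a)$ is $1$ if $a$ is even and $0$ if $a$ is odd.

If $u=0$, each term admits at most $d-1$ moves.
So $\varepsilon\pi D^{(d-1)}$ has absolute value at most $1$ on each term.
Its value on $\partial_1(M,M')$ is $\pm d$, and we are done.

Let $u\ge1$, and call a term \textit{full} if it admits $d$ moves.
Apply $\pi D^{(d)}$ and then the specialization $p_r\mapsto-1$.
This sends $\partial_1(M,M')$ to $\pm1$, a full term to $0$ or $\pm1$, and any other term to $0$.
So the full terms contribute at least $1$ to $\sum|c_\kap|$.

For the other terms we use $\psi=\varepsilon\pi U_{-u}D^{(d-1)}$.
Consider a pair of charges $(1,1)$ and shapes $\gamma,\delta$. Its lowest holes are $1-\ell(\gamma)$ and $1-\ell(\delta)$.
So $U_{-u}$ annihilates it if $\ell(\gamma)+\ell(\delta)<u+2$.
If $\ell(\gamma)+\ell(\delta)=u+2$, then $U_{-u}$ deletes the first columns of $\gamma$ and $\delta$, with sign $(-1)^u$.
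It follows that
\[
\psi(\partial_1(M,M'))=\pm\sum_{x=1,3,\ldots,2d-3}\varepsilon(h_{x-2}h_{2d-2-x}-h_{x-1}h_{2d-3-x})=\mp(d-1).
\]

For a full term, each pair produced by $D^{(d-1)}$ has weight $2d+u-2$ and still admits a $D$-move.
So $\gamma_1+\delta_1\ge2d-1$, which gives $\ell(\gamma)+\ell(\delta)\le u+1$. Hence $\psi$ vanishes on full terms.

Any other term is sent by $D^{(d-1)}$ to zero or, up to sign, to one pair.
If that pair admits several $U_{-u}$-moves, each result has a negative hole and charges $(2,2)$.
It then has a shape with more than two rows, and $\varepsilon\pi$ annihilates it.
So $|\psi|\le1$ on these terms, and they contribute at least $d-1$.
\end{proof}

\subsection{Transpositions: the number of terms}
\begin{proof}[Proof of (ii)]
Take the pair (\ref{stair}) with $u=0$. Its shapes are staircases and its weight is $d^2$.
We show that every expansion has at least $d-O(\sqrt d)$ terms which are $O(d)$-bounded.
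Lemma \ref{pad} and (i) then give the result.

\medskip\noindent\textit{Step 1: labels.}
For even $c\in[2,2d-2]$ put $t=d-c/2$ and $R_c=U_{c-1}^{(c/2)}D_{2d+c-1}^{(t-1)}$.
On $(M,M')$, the $D$-moves take place in $[c,2d)$, and the $U$-moves fill all holes in $[0,c)$.
As in the proof of (i), we obtain
\[
\pi R_c\partial_1(M,M')=\pm\sum_{a=0}^{2t-2}(-1)^ah_ah_{2t-2-a}.
\]
In two variables, the products $h_ah_b$ with $0\le a\le b$ and $a+b=2t-2$ form a basis in this degree, and all of them occur here.
Give $h_ah_b$ the \textit{label} $\{a+c,b+c\}$, a multiset.
As $c$ varies, we get every $\{v,v'\}$ in $[0,2d-2]$ with $v+v'$ even and at least $2d$.
Say that a term $(Y,Y')$ \textit{covers} a label if the corresponding product occurs in $\pi R_c(Y,Y')$, in two variables.
Each label is covered by some term.

If $(Y,Y')$ covers a label belonging to $c$, then $R_c(Y,Y')$ contains a pair
\[
\bigl(\ZZ_{<c-1}\cup\{a,a'\},\ \ZZ_{<c-1}\cup\{c-1-b,\,c-1-b'\}\bigr)
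\]
of weight $2t-2$. Undoing the moves shows that $(Y,Y')$ is $O(d)$-bounded.
In two variables we have $s_\gamma s_\delta=h_{\gamma_1+\delta_2}h_{\gamma_2+\delta_1}-h_{\gamma_1+\delta_1+1}h_{\gamma_2+\delta_2-1}$.
So the label is $\{a-b,a'-b'\}$ or $\{a-b',a'-b\}$, and these four differences lie in $[c-1,2d-1]$.

We now work in $\ZZ[z]/(z^{2d}-1)$, and read exponents and entries of labels modulo $2d$.
A bar denotes $z\mapsto z^{-1}$, and $\|\cdot\|$ is the sum of the absolute values of the coefficients. Put
\[
G=\sum_{x\in Y,\ x\ge0}z^x-\sum_{x\notin Y,\ x<0}z^x-1,
\]
and define $G'$ from $Y'$ in the same way. The moves do not change $G-z^{c-1}\overline{G'}$, so
\begin{equation}\label{four}
G-z^{c-1}\overline{G'}=z^a+z^{a'}-z^b-z^{b'}.
\end{equation}
There is no cancellation on the right. Thus a term covers at most two labels for each $c$.

\medskip\noindent\textit{Step 2: terms which cover many labels.}
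Call a term \textit{rich} if it covers labels for more than $256$ values of $c$.
For a rich term let $\mathcal H=\{h\in\ZZ/2d:\|(1-z^h)G'\|\le8\}$.
By (\ref{four}), $\mathcal H$ contains the differences of those values, so $|\mathcal H|>256$.
If $h\in\mathcal H+\mathcal H$, then $X=(1-z^h)G'$ has norm at most $16$.
So $X$ and $z^{h'}X$ have disjoint supports for some $h'\in\mathcal H$, and
\[
2\|X\|=\|(1-z^h)(1-z^{h'})G'\|\le16.
\]
Hence $\mathcal H$ is a subgroup.

The average of $G'$ over $\mathcal H$ is within distance $8$ of $G'$.
Taking a median of the coefficients on each coset, we get an integral $\mathcal H$-invariant $G_0'$ with $\|G'-G_0'\|\le8$.
The element $G_0=z^{c-1}\overline{G_0'}$ is the same for all our values of $c$.
So (\ref{four}) holds with $Z=G-G_0$ and $Z'=G'-G_0'$ in place of $G$ and $G'$, and $\|Z\|\le12$.
For one of our values, $Z$ and $z^{c-1}\overline{Z'}$ have disjoint supports. Hence $\|Z\|+\|Z'\|=4$.

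The signed sum of the exponents on the right of (\ref{four}) is $c-2$.
On the left it is a constant minus $cZ'(1)$.
As this holds for more than $256$ values of $c$, we must have $Z'(1)=-1$, and so $Z(1)=-1$.
After exchanging $Y$ and $Y'$ if necessary,
\[
Z=z^p-z^q-z^{q'},\qquad Z'=-z^r,\qquad p\ne q,q',\qquad p-q-q'-r=-1.
\]
So every label covered by the term contains $p-q$ or $p-q'$. We call these residues its \textit{centres}.

\medskip\noindent\textit{Step 3: reflection.}
The diagram $Y^\vee=\{2d-1-x:x\notin Y\}$ has charge $d$, and its shape is conjugate to that of $Y$.
Staircases are self-conjugate, so reflecting all terms gives another expansion.
Transport the labels and centres of a reflected term to the original term by $v\mapsto2d-2-v$.
Then every $\{v,v'\}$ in $[0,2d-2]$ with even sum different from $2d-2$ is covered.

We claim that a term still has at most two centres in $[2,2d-4]$.
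We may assume that both the term and its reflection are rich.
Since $G^\vee=\sum_{x=0}^{2d-1}z^x-z^{-1}\overline G-z^{-1}-1$, we have
\[
Z^\vee=-z^{-1}\overline Z-z^{-1}-1,
\]
and likewise for $Z'$.
Indeed, the difference $X$ of the two sides has norm at most $8$, and it is a sum of two elements invariant under subgroups of order greater than $256$.
If $X\ne0$, multiply it by $1-z^h$ for a suitable $h$ in the first subgroup.
This gives a nonzero element of norm at most $16$ invariant under the second, which is impossible.

One of $Z^\vee$ and $(Z')^\vee$ has norm $1$, and the other has norm $3$.
If $\|Z^\vee\|=1$, then $\{q,q'\}=\{0,-1\}$ and $r=p+2$.
The transported centres are $r-2$ and $r-1$, which are the original centres $p$ and $p+1$.
If $\|(Z')^\vee\|=1$, then $r$ and one of $q,q'$, say $q'$, lie in $\{0,-1\}$.
So the centre $p-q=q'+r-1$ lies in $\{-1,-2,-3\}$, outside $[2,2d-4]$.
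By symmetry, so does one of the transported centres. This proves the claim.

\medskip\noindent\textit{Step 4: counting.}
Suppose that $N$ terms cover some label.
The number $y$ of points of $[2,2d-4]$ which are not centres is at least $2d-5-2N$.
These points form at least $y^2/4-1$ labels, and each term covers at most $4\cdot256$ of them.
So $y=O(\sqrt N)$, and $N\ge d-O(\sqrt d)$.
\end{proof}

\subsection{Longer cycles}
\begin{proof}[Proof of (iii) and (iv)]
A shape with $a$ removable boxes has size at least $1+2+\cdots+a$, with equality for a staircase.
So if $\bA_1\bM$ has $c$ terms, the weight of $\bM$ is at least $w_c$.
This gives $L(n)\le H(n)$. For the lower bounds we may assume $c\ge2$, since $L(m)=1$.

\medskip\noindent\textit{Step 1: the configuration.}
Write $c=2f+\theta$ with $\theta\in\{0,1\}$. For $i\in\ZZ/m$ put
\[
k_i=\Bigl\lceil\frac{if}m\Bigr\rceil-\Bigl\lceil\frac{(i-1)f}m\Bigr\rceil,\qquad
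n_i=k_i+\theta\delta_{i,0},\qquad c_i=2k_i+\theta(\delta_{i,0}-\delta_{i,1}).
\]
The $k_i$ differ by at most $1$, with $k_0$ least and $k_1\ge1$ greatest. Hence the $c_i$ differ by at most $2$. Let
\[
M_i=(\ZZ_{<0}\setminus\{-2,-4,\ldots,-2k_{i-1}\})\cup\{1,3,\ldots,2n_i-1\}.
\]
Its shape is the staircase with $n_i+k_{i-1}$ rows.
The numbers $k_i+k_{i-1}$ differ by at most $1$, and the least occurs at $i=0$.
So the numbers of rows differ by at most $1$ and have sum $c$. Thus $\bM$ has weight $w_c$.

Let $T_i$ be the transfer of type $(i,i+1,2k_i+1)$.
The map $(i,x)\mapsto(i+1,x-2k_i-1)$ splits the positions into finitely many chains, and each move slides a bead one step down its chain.
As on an abacus, all maximal sequences of moves from a configuration $\bY$ end at the same configuration $\overline\bY$.
They also use the same number $n_i(\bY)$ of $T_i$-moves.
Starting from $\bM$, only the positive beads can ever move, and each of them moves exactly once.

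\medskip\noindent\textit{Step 2: omitting one move.}
Fix an expansion of $\bM$. For $j$ with $n_j\ge1$ let $R_j=\prod_iT_i^{(n_i-\delta_{i,j})}$.
We arrange the factors in at most three consecutive groups, the transfers in each group acting on disjoint runners.
Then $R_j\bM$ is a signed sum of the $h_a(X_j)e_{c_j-a}(X_{j+1})$, over all $a\in[0,c_j]$ of one parity. Hence
\begin{equation}\label{row}
R_j\bA_1\bM=\sum_{a=0}^{c_j-1}\pm\,h_a(X_j)\,e_{c_j-1-a}(X_{j+1}).
\end{equation}
The charges here are $q_i=\theta\delta_{i,1}+\delta_{i,j}-\delta_{i,j+1}$.
At these charges a $T_i$-move lowers the weight by $2k_i+2-q_i+q_{i+1}$.
This is $c_j$ if $i=j$, and at least $c_i+2\ge c_j$ otherwise.
So no move is possible in weight $c_j-1$.

Let $\cY_j$ be the set of terms $\bY$ with $R_j\bY\ne0$.
For such a term, $R_j\bY$ is a multiple of $\overline\bY$, and $n_i(\bY)=n_i-\delta_{i,j}$.
In particular the sets $\cY_j$ are disjoint.

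\medskip\noindent\textit{Step 3: the size of $\cY_j$.}
Let $m\ge4$. For $i=j+2$ and for $i=j+3$, substitute $X_j=x$, $X_{j+1}=-y$, $X_i=y-x$, and zero for the other runners.
Each image of (\ref{row}) has $c_j$ monomials.
A configuration with empty shapes on the runners $j+2$ and $j+3$ gives at most one monomial in each image.
Any other configuration vanishes in one image and gives at most two monomials in the other.
So $|\cY_j|\ge c_j$.

Let $m=3$. Substitute $(x+y,-x,-y)$ and $(x,-x-y,y)$ for $(X_j,X_{j+1},X_{j+2})$, and multiply by $x-y$.
Each image of (\ref{row}) has $c_j-1$ monomials divisible by $y^2$.
Each image of a configuration has at most two monomials.
If both images are nonzero, the three shapes are a row, a column, and $\emp$ or $(1)$.
In that case each image has at most one monomial divisible by $y^2$.
So $|\cY_j|\ge c_j-1$.

The sets $\cY_j$ therefore contain in all at least $2f$ terms if $m\ge4$, and at least $2f-3$ if $m=3$.

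\medskip\noindent\textit{Step 4: one more term when $m\ge4$ and $\theta=1$.}
Let $R=\prod_iT_i^{(n_i-\delta_{i,0}-\delta_{i,1})}$.
Substitute $X_0=x$, $X_2=-y$, $X_3=y-x$, and zero for the other runners, and let $\psi$ be the coefficient of $x^{c_0}y^{c_1}$.
Every configuration in $R\bM$ has a nonempty shape on runner $1$.
That shape is a single box only for $h_{c_0}(X_0)p_1(X_1)e_{c_1}(X_2)$.
Hence $\psi(R\bA_1\bM)=\pm1$.

Suppose that $\bY\in\cY_j$ and $R\bY\ne0$.
The numbers $n_i(\bY)$ show that $j\in\{0,1\}$, and that each configuration in $R\bY$ admits a $T_{1-j}$-move.
If such a configuration survives the substitution, its runner $1$ is $\ZZ_{\le0}$.
A $T_0$-move then needs a bead at least $2k_0+2$ on runner $0$, that is, a row longer than $c_0$.
A $T_1$-move needs a hole at most $-2k_1-1$ on runner $2$, that is, a column longer than $c_1$.
In both cases $\psi$ vanishes.
So some term lies in no $\cY_j$, and the expansion has at least $c$ terms. This proves (iv).

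\medskip\noindent\textit{Step 5: arbitrary $n$.}
Let $c$ be even, and put $l=2k_1+1\le3\lceil c/m\rceil$.
For $\bY\in\cY_j$, the configuration $\overline\bY$ is $(l+2)$-bounded, by its weight and charges.
Undoing one of the three groups of transfers increases the bound by at most $l$.
So $\bY$ is $(4l+2)$-bounded, and so is $\bM$.
Now $4(4l+2)\le56\lceil c/m\rceil\le w_{c+56}-w_c$.
By Lemma \ref{pad}, $L(n)\ge c-3$ whenever $H(n)\ge c+56$.
Part (iii) is trivial if $H(n)\le60$. Otherwise we take for $c$ the even one of $H(n)-56$ and $H(n)-57$.
\end{proof}

\end{document}
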